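\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ex}{\mathbb{E}}

\title{The Optimal Asymptotic Robustness of\\ Matchings and Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cardinality robustness game of Hassin and Rubinstein. A player chooses a matching in a weighted graph, an adversary chooses a number $k$, and the $k$ heaviest edges of the matching are compared with the best matching of size at most $k$. Matuschke, Skutella, and Soto proved that the player can secure the ratio $1/\ln 4\approx0.721$ by randomizing, or deterministically in the limit of large $k$. They also showed that $(2+\sqrt2)/4\approx0.854$ is an upper bound in both settings.

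We determine the optimal ratio for large $k$. Every weighted graph has a single matching whose ratio is at least $(2+\sqrt2)/4-\epsilon$ for all $k\ge K(\epsilon)$, and the same holds for matroid intersection. The main step is to show that, when the cardinality bound is imposed in expectation, the ratio $(2+\sqrt2)/4$ is attainable for all $k$ in every $2$-extendible system. For randomized strategies with a hard bound and unrestricted $k$, we raise the guarantee to $4/5$. Finally, we show that knapsack instances of exchangeability $\mu$ have randomized robustness $\Omega(\log\log\mu/\log\mu)$, which matches the upper bound of Kobayashi and Takazawa.
\end{abstract}

\section{Introduction}
This paper concerns optimization under an unknown cardinality bound. Let $(E,\cI)$ be an independence system with $n=|E|$, and let $v\colon E\to\mathbb{R}_+$ be a value function. For $X\subseteq E$, let $v_{\le k}(X)$ be the total value of the $k$ most valuable elements of $X$ (of all of $X$ if $|X|<k$), and put $\opt_k=\max_{X\in\cI}v_{\le k}(X)$. A \emph{randomized strategy} is a probability distribution $p$ on $\cI$. It is \emph{$\alpha$-robust} if
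\begin{align}\label{eq:robust}
\sum_{X\in\cI}p_X\cdot v_{\le k}(X)\ \ge\ \alpha\cdot\opt_k
\end{align}
for every positive integer $k$.

Kawase and Sumita~\cite{KS} developed general schemes for computing randomized strategies in robust optimization. One of their main applications is to approximate the best $\alpha$ for a given knapsack instance. We address the question that lies behind such algorithms: how large an $\alpha$ can always be achieved?

The central case is that of matchings. Hassin and Rubinstein~\cite{HR} proved that the answer for deterministic strategies is $1/\sqrt2\approx0.707$. Their tight example is the path with three edges of values $1,\sqrt2,1$, and it exploits the indivisibility of a single edge. Matuschke, Skutella, and Soto~\cite{MSS} proposed two ways to remove this effect. One is to allow randomized strategies. The other, called \emph{asymptotic robustness}, keeps the strategy deterministic but requires \eqref{eq:robust} only for $k\ge K$, where $K$ is a large constant. In both settings they showed that the answer lies between $1/\ln4\approx0.721$ and
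\[
\alpha^*=\frac{2+\sqrt2}{4}\approx0.854 .
\]
To our knowledge, neither bound has been improved since. Our main result is that the optimal asymptotic robustness is exactly $\alpha^*$.

\subsection*{Related work}
Hassin and Rubinstein obtained the ratio $1/\sqrt2$ by maximizing the sum of the squared values. Fujita, Kobayashi, and Makino~\cite{FKM} extended this to matroid intersection. Kakimura and Makino~\cite{KM} proved that every $\mu$-extendible system has a $1/\sqrt\mu$-robust independent set. The randomized guarantee $1/\ln4$ of~\cite{MSS} comes from rounding the values to randomly shifted powers of two. It applies to a proper subclass of the $2$-extendible systems that contains matchings and matroid intersection.

For knapsack instances with exchangeability $\mu$, Kobayashi and Takazawa~\cite{KT} gave a strategy with robustness $\Omega(1/\log\mu)$. They also gave instances on which every strategy has robustness $O(\log\log\mu/\log\mu)$. For objectives that are not linear, the problem is studied under the name of incremental maximization~\cite{BDGH}.

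\subsection*{Our results}
\paragraph*{Asymptotic robustness}
\begin{theorem}\label{thm:asymptotic}
For every $\epsilon\in(0,1)$, there is $K=O(\epsilon^{-4}\log(2/\epsilon))$ with the following property. If $\cI$ is the family of matchings of a graph or of common independent sets of two matroids, then for every $v$ there is $X\in\cI$ such that
\[
v_{\le k}(X)\ge(\alpha^*-\epsilon)\cdot\opt_k\qquad\text{for all }k\ge K.
\]
For fixed $\epsilon$, such a set can be found in expected polynomial time.
\end{theorem}
By the example of~\cite{MSS}, recalled in Proposition~\ref{prop:upper}, the constant $\alpha^*$ cannot be increased, even for randomized strategies on forests.

\paragraph*{Fractional robustness}
We derive Theorem~\ref{thm:asymptotic} from a result that has no error term and covers all $k$. Let $P(\cI)$ be the convex hull of the characteristic vectors $\chi(X)$ with $X\in\cI$. For $x\in P(\cI)$, define
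\begin{align}\label{eq:fractional}
v_{\le k}(x)=\max\Bigl\{\sum_{e\in E}v(e)y_e\ \Bigm|\ 0\le y\le x,\ \sum_{e\in E}y_e\le k\Bigr\}.
\end{align}
This is the expected value available to a player who draws an independent set with marginals $x$ and may keep $k$ of its elements \emph{in expectation}.

\begin{theorem}\label{thm:fractional}
For every $2$-extendible system and every $v$, there is $x\in P(\cI)$ such that $v_{\le k}(x)\ge\alpha^*\cdot\opt_k$ for all $k$.
\end{theorem}
This is again best possible. In the proof, the squared values of~\cite{HR,KM} are replaced by $f(v(e))$, where the convex function $f$ is chosen by an adversary. An exchange argument reduces the theorem to an inequality about $f$ alone. The constant $\alpha^*$ appears there as the value at which a quadratic polynomial becomes a perfect square.

\paragraph*{Randomized strategies for all cardinalities}
The rounding behind Theorem~\ref{thm:asymptotic} relies on concentration, so small $k$ needs a different argument.

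\begin{theorem}\label{thm:random}
For every $2$-extendible system and every $v$, there is a $4/5$-robust randomized strategy. It can be computed in polynomial time from an independence oracle and sets attaining $\opt_1,\dots,\opt_n$.
\end{theorem}
We do not determine the exact constant in this setting. It lies in $[4/5,\alpha^*]$, and Theorem~\ref{thm:asymptotic} shows that any fixed improvement of the upper bound for matchings must make use of bounded $k$.

\paragraph*{Knapsack constraint}
Passing through a fractional solution also closes the gap left in~\cite{KT}.

\begin{theorem}\label{thm:knapsack}
Every knapsack instance with exchangeability at most $\mu$, where $\mu\ge3$, has a randomized strategy with robustness $\Omega(\log\log\mu/\log\mu)$.
\end{theorem}
It follows that the FPTAS of~\cite{KS} always returns a strategy of this quality. Table~\ref{table:results} compares our bounds with the earlier ones.

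\begin{table}[htbp]
\centering
\caption{Guaranteed robustness. The value $1/\ln4$ is from~\cite{MSS}. For general $2$-extendible systems, the previous guarantee was $1/\sqrt2$~\cite{KM}.}\label{table:results}
\resizebox{\textwidth}{!}{%
\begin{tabular}{llllll}
\toprule
constraint & setting & previous & this paper & upper bound & reference\\\midrule
matching & deterministic, $k\ge K$ & $1/\ln4-\epsilon$ & $\alpha^*-\epsilon$ & $\alpha^*$ & Thm.~\ref{thm:asymptotic}\\
matching & fractional, all $k$ & $1/\ln4$ & $\alpha^*$ & $\alpha^*$ & Thm.~\ref{thm:fractional}\\
matching & randomized, all $k$ & $1/\ln4$ & $4/5$ & $\alpha^*$ & Thm.~\ref{thm:random}\\
knapsack & randomized, all $k$ & $\Omega(\frac1{\log\mu})$ & $\Omega(\frac{\log\log\mu}{\log\mu})$ & $O(\frac{\log\log\mu}{\log\mu})$ & Thm.~\ref{thm:knapsack}\\
\bottomrule
\end{tabular}}
\end{table}

\paragraph*{Organization of this paper}
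Section~\ref{sec:prelim} collects definitions and recalls the upper bound. Section~\ref{sec:optimal} proves Theorems~\ref{thm:fractional} and~\ref{thm:asymptotic}. Sections~\ref{sec:random} and~\ref{sec:knapsack} prove Theorems~\ref{thm:random} and~\ref{thm:knapsack}, and depend only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, $z^+=\max\{z,0\}$, and $v(X)=\sum_{e\in X}v(e)$. Empty sums are zero. For each $k$, fix $X_k^*\in\cI$ with $|X_k^*|\le k$ and $v(X_k^*)=\opt_k$. We assume $\opt_1>0$, since otherwise all our theorems are trivial.

\paragraph*{Extendible systems}
An \emph{independence system} is a nonempty family $\cI\subseteq2^E$ that is closed under taking subsets. For a positive integer $\mu$, it is \emph{$\mu$-extendible}~\cite{Mestre,KM} if for all $X,Y\in\cI$ and $e\in X\setminus Y$ there is $Z\subseteq Y\setminus X$ with $|Z|\le\mu$ and $(Y\setminus Z)\cup\{e\}\in\cI$. The least such $\mu$ is the \emph{exchangeability}. Matchings, $b$-matchings, and intersections of two matroids are $2$-extendible. We use extendibility only through the following standard consequence.

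\begin{lemma}\label{lem:exchange}
If $\cI$ is $\mu$-extendible and $X,Y\in\cI$, then there is $Y'\subseteq Y\setminus X$ such that $X\cup Y'\in\cI$ and $|Y\setminus Y'|\le\mu|X|$.
\end{lemma}
\begin{proof}
Insert the elements of $X\setminus Y$ into $Y$ one at a time. Each insertion deletes at most $\mu$ elements, none of them in $X$. The final set has the form $X\cup Y'$ with $Y'\subseteq Y\setminus X$, and $|Y\setminus Y'|\le\mu|X\setminus Y|+|X\cap Y|\le\mu|X|$.
\end{proof}
For $\mu=2$, trying all possible deletions finds $Y'$ in polynomial time.

\paragraph*{Thresholds}
For $x\in P(\cI)$ and $t\ge0$, let
\[
N_x(t)=\sum_{e:\,v(e)>t}x_e,\qquad
h_x(t)=\sum_{e\in E}x_e\,(v(e)-t)^+=\int_t^\infty N_x(z)\,dz .
\]
We write $N_X$ and $h_X$ when $x=\chi(X)$, and put $h^*(t)=\max_{X\in\cI}h_X(t)$. The maximum in \eqref{eq:fractional} is attained by filling $y$ in order of decreasing value. Hence
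\begin{align}\label{eq:threshold}
v_{\le k}(x)=\int_0^\infty\min\{k,N_x(t)\}\,dt=\min_{t\ge0}\,\bigl(kt+h_x(t)\bigr).
\end{align}
In particular, $v_{\le k}$ is concave on $P(\cI)$, and $v_{\le k}(\chi(X))=v_{\le k}(X)$. Thus the left-hand side of \eqref{eq:robust} is at most $v_{\le k}(x)$, where $x=\sum_Xp_X\chi(X)$.

\paragraph*{The upper bound}
The following example is from~\cite{MSS}. We verify it for fractional solutions, which by the last remark covers deterministic and randomized strategies too.

\begin{proposition}\label{prop:upper}
Let $\cI$ be the family of matchings of $K$ disjoint paths, each with three edges of values $1,\sqrt2,1$. Every $x\in P(\cI)$ satisfies $v_{\le k}(x)\le\alpha^*\opt_k$ for $k=K$ or for $k=2K$.
\end{proposition}
\begin{proof}
Let $a$ be the total mass of $x$ on the middle edges. The outer edges have mass at most $2(K-a)$. Therefore
\[
\frac{v_{\le K}(x)}{\opt_K}+\frac{v_{\le2K}(x)}{\opt_{2K}}
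\le\frac{K+(\sqrt2-1)a}{\sqrt2K}+\frac{2K-(2-\sqrt2)a}{2K}=2\alpha^*.\qedhere
\]
\end{proof}

\section{The Optimal Ratio}\label{sec:optimal}
As in the LP-based scheme of~\cite{KS}, we first find a point of $P(\cI)$ and then convert it into a strategy. Throughout this section, $\cI$ is $2$-extendible and
\[
\beta=1/\alpha^*=4-2\sqrt2 .
\]
We will use that $1<\beta<2$ and $\beta^2=8(\beta-1)$. By \eqref{eq:threshold}, it is natural to compare thresholds instead of cardinalities, and we prove the following statement.

\begin{theorem}\label{thm:threshold}
There is $x\in P(\cI)$ such that $\beta\,h_x(t)\ge h^*(\beta t)$ for all $t\ge0$.
\end{theorem}

The proof uses the minimax theorem, so we consider an adversary who mixes thresholds. Let $T\subseteq\mathbb{R}_+$ be a finite set containing $0$, let $\nu_t>0$ for $t\in T$, and define
\begin{align}\label{eq:f}
f(z)=\sum_{t\in T}\nu_t\,(z-t)^+\qquad(z\ge0).
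\end{align}
This is a convex, piecewise linear, increasing bijection of $\mathbb{R}_+$. Its inverse $g$ is concave and piecewise linear. The value of a best response is
\[
W=\max_{X\in\cI}\sum_{t\in T}\nu_th_X(t)=\max_{X\in\cI}\sum_{e\in X}f(v(e)).
\]
Our goal is to show that $\sum_t\nu_th^*(\beta t)\le\beta W$.

\subsection{Decomposing the value of a best response}
We split $W$ into numbers that bound $h^*$ at all thresholds simultaneously.

\begin{lemma}\label{lem:split}
There are $s_1,\dots,s_n\ge0$ with $\sum_is_i=W$ such that, for all $\lambda\ge0$,
\[
h^*(\lambda)\le2\sum_{i=1}^n\left(g\Bigl(\frac{s_i+f(\lambda)}{2}\Bigr)-\lambda\right)^+ .
\]
\end{lemma}
\begin{proof}
Put $w_e=f(v(e))$. For $k=0,\dots,n$, let $W_k$ be the largest $w$-weight of an independent set of size at most $k$. Let $s_1\ge\dots\ge s_n$ be the increments of the least concave majorant of this sequence. Since $0=W_0\le\dots\le W_n=W$, these numbers are nonnegative and sum to $W$. For $\tau\ge0$, we have
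\begin{align}\label{eq:L}
L(\tau):=\max_{X\in\cI}\sum_{e\in X}(w_e-\tau)^+=\max_k\,(W_k-k\tau)=\sum_{i=1}^n(s_i-\tau)^+ .
\end{align}

Fix $Y\in\cI$ and $\tau,d\ge0$. Choose a set $X$ that attains $L(\tau+2d)$ and has $w_e>\tau+2d$ for all $e\in X$. Let $Y'$ be given by Lemma~\ref{lem:exchange}. Since $X\cup Y'\in\cI$ and $|Y\setminus Y'|\le2|X|$,
\begin{align*}
L(\tau)&\ge L(\tau+2d)+2d|X|+\sum_{e\in Y'}(w_e-\tau)^+\\
&\ge L(\tau+2d)+\sum_{e\in Y}\min\{(w_e-\tau)^+,d\}.
\end{align*}
By \eqref{eq:L}, $L(\tau)-L(\tau+2d)=\sum_i\min\{(s_i-\tau)^+,2d\}$. We have thus proved
\begin{align}\label{eq:psi}
\sum_{e\in Y}\psi\bigl((w_e-\tau)^+\bigr)\le2\sum_{i=1}^n\psi\Bigl(\frac{(s_i-\tau)^+}{2}\Bigr)
\end{align}
for every function of the form $\psi(z)=\min\{z,d\}$. On a bounded interval, every concave, nondecreasing, piecewise linear $\psi$ with $\psi(0)=0$ is a nonnegative combination of such functions. So \eqref{eq:psi} holds for all these $\psi$.

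Take $\tau=f(\lambda)$ and $\psi(z)=g(\tau+z)-\lambda$. The left-hand side of \eqref{eq:psi} is then $h_Y(\lambda)$, and the right-hand side is the bound in the lemma.
\end{proof}

\subsection{A sharp inequality for convex functions}
It remains to bound the contribution of a single $s_i$, summed over the thresholds.

\begin{lemma}\label{lem:key}
For every $y\ge0$,
\[
\sum_{t\in T}\nu_t\Bigl(g\bigl(y+\tfrac12f(\beta t)\bigr)-\beta t\Bigr)^+\le\beta y .
\]
\end{lemma}
\begin{proof}
Put $m_t=g(y+\frac12f(\beta t))$. Then $m_t>\beta t$ if and only if $t$ belongs to $T_0=\{t\in T\mid f(\beta t)<2y\}$. If $y=0$, then $T_0$ is empty and we are done. Let $y>0$, so that $0\in T_0$. Multiplying $\nu$ and $y$ by the same positive constant changes neither $m_t$ nor $T_0$. We may therefore assume that $\sum_{t\in T_0}\nu_t=1$. Let $\xi$ be a random element of $T_0$ with distribution $\nu$. We must show that
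\begin{align}\label{eq:goal}
\Ex[m_\xi]-\beta\,\Ex[\xi]-\beta y\le0 .
\end{align}

Let $G(z)=\Pr[\xi>z]$, and let
\[
f_0(z)=\sum_{t\in T_0}\nu_t(z-t)^+=z-\int_0^zG(u)\,du .
\]
This is also a convex increasing bijection of $\mathbb{R}_+$. Define $b>0$ by $f_0(b)=y$. The function $f_1=f-f_0$ is nonnegative and nondecreasing, so $f_1(m_t)\ge\frac12f_1(\beta t)$ for $t\in T_0$. Subtracting this from $f(m_t)=y+\frac12f(\beta t)$ gives
\begin{align}\label{eq:mt}
f_0(m_t)\le f_0(b)+\tfrac12f_0(\beta t)\qquad(t\in T_0).
\end{align}

We first bound $m_t$ crudely. For $t\in T_0$, we have $f_0(\beta t)<2y\le f_0(2b)$, and hence $\beta t<2b$. It follows that $G$ vanishes on $[2b,\infty)$. It also follows that $\beta t\le b+t$, because $(\beta-1)t\le\beta t/2<b$. By \eqref{eq:mt} and convexity,
\[
f_0(m_t)\le\frac{b+\beta t/2}{b+t}\,f_0(b+t)\le f_0(b+t).
\]
Thus $m_t\le b+t$. Since $f_0(m_t)-f_0(b)=m_t-b-\int_b^{m_t}G(u)\,du$ and $G\ge0$, a second use of \eqref{eq:mt} yields
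\begin{align}\label{eq:mt2}
m_t\le b+\tfrac12f_0(\beta t)+\int_0^tG(b+z)\,dz\qquad(t\in T_0).
\end{align}

We now take expectations. For $z\in[0,b]$, write $G_0=G(z)$ and $G_1=G(b+z)$. Since $G$ vanishes on $[2b,\infty)$,
\begin{gather*}
y=\int_0^b(1-G_0)\,dz,\qquad \Ex[\xi]=\int_0^b(G_0+G_1)\,dz,\\
\Ex\Bigl[\int_0^\xi G(b+z)\,dz\Bigr]=\int_0^bG_0G_1\,dz .
\end{gather*}
Let $\xi'$ be an independent copy of $\xi$. Then
\begin{align*}
\Ex[f_0(\beta\xi)]=\Ex\bigl[(\beta\xi-\xi')^+\bigr]
&\le\int_0^\infty\Ex\bigl[(\beta\,\mathbf 1[\xi>z]-\mathbf 1[\xi'>z])^+\bigr]\,dz\\
&=\int_0^\infty G(z)(\beta-G(z))\,dz\\
&=\int_0^b\bigl(G_0(\beta-G_0)+G_1(\beta-G_1)\bigr)\,dz .
\end{align*}
By \eqref{eq:mt2}, the left-hand side of \eqref{eq:goal} is therefore at most the integral over $[0,b]$ of
\begin{align*}
&1+\tfrac12G_0(\beta-G_0)+\tfrac12G_1(\beta-G_1)+G_0G_1-\beta(G_0+G_1)-\beta(1-G_0)\\
&\qquad=-(\beta-1)+\tfrac\beta2(G_0-G_1)-\tfrac12(G_0-G_1)^2\\
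&\qquad=-\tfrac12\bigl(G_0-G_1-\tfrac\beta2\bigr)^2 .
\end{align*}
The last equality uses $\beta^2/8=\beta-1$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Apply Lemma~\ref{lem:split} with $\lambda=\beta t$ for each $t\in T$, and then Lemma~\ref{lem:key} with $y=s_i/2$ for each $i$. We obtain
\[
\sum_{t\in T}\nu_th^*(\beta t)\le2\sum_{i=1}^n\beta\cdot\frac{s_i}{2}=\beta W=\beta\max_{x\in P(\cI)}\sum_{t\in T}\nu_th_x(t).
\]
By continuity, the inequality between the two ends holds for all $\nu\ge0$. Since $h_x(t)$ is linear in $x$, the minimax theorem gives $x\in P(\cI)$ with $\beta h_x(t)\ge h^*(\beta t)$ for all $t\in T$. Each threshold defines a closed subset of the compact set $P(\cI)$, and we have shown that any finitely many of these subsets intersect. Hence they all have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
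Let $x$ be given by Theorem~\ref{thm:threshold}. Applying \eqref{eq:threshold} to $x$ and to $\chi(X_k^*)$, we get
\[
\beta\,v_{\le k}(x)=\min_{t\ge0}\bigl(k\beta t+\beta h_x(t)\bigr)\ge\min_{t\ge0}\bigl(k\beta t+h_{X_k^*}(\beta t)\bigr)=\opt_k.\qedhere
\]
\end{proof}

\subsection{Rounding to a single independent set}
We use the dependent rounding of Chekuri, Vondr\'ak, and Zenklusen.

\begin{theorem}[\cite{CVZ11}]\label{thm:CVZ}
Let $\cI$ be the family of matchings of a graph or of common independent sets of two matroids, and fix $\gamma\in(0,1/2)$. Given $x\in P(\cI)$, one can efficiently sample $X\in\cI$ such that $\Ex[\chi(X)]=(1-\gamma)x$ and
\[
\Pr\bigl[\,|X\cap S|\le(1-\delta)M\,\bigr]\le\exp(-M\gamma\delta^2/20)
\]
for all $S\subseteq E$, $\delta\in[0,1]$, and $0\le M\le\Ex[|X\cap S|]$.
\end{theorem}

A few very valuable elements may account for much of $\opt_k$ even when $k$ is large, and their contribution need not be concentrated. We treat these elements separately, by an averaging argument.

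\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Let $\gamma=\epsilon/6$, and choose $K=O(\gamma^{-4}\log(1/\gamma))$ so that
\[
\lfloor\gamma K\rfloor\ge1/\gamma\qquad\text{and}\qquad\sum_{\ell\ge\lfloor\gamma K\rfloor}\exp(-\gamma^3\ell/40)\le\gamma .
\]
Take $x$ from Theorem~\ref{thm:fractional}, and sample $X$ by Theorem~\ref{thm:CVZ}. Let $t_0$ be the smallest $t\ge0$ with $N_x(t)\le\gamma K$.

We first show that, with probability at least $1-\gamma$,
\begin{align}\label{eq:light}
N_X(t)\ge(1-3\gamma)N_x(t)\qquad\text{for all }t\in[0,t_0).
\end{align}
The sets $\{e\mid v(e)>t\}$ with $t\in[0,t_0)$ form a chain. For each integer $\ell\ge\lfloor\gamma K\rfloor$, let $S_\ell$ be the smallest of them whose $x$-mass lies in $[\ell,\ell+1)$, if there is one. Theorem~\ref{thm:CVZ} with $\delta=\gamma$ and $M=(1-\gamma)\ell$ shows that $|X\cap S_\ell|\le(1-\gamma)^2\ell$ has probability at most $\exp(-\gamma^3\ell/40)$. So with probability at least $1-\gamma$, none of these events occurs. In that case, for $t<t_0$ and $\ell=\lfloor N_x(t)\rfloor$,
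\[
N_X(t)\ge|X\cap S_\ell|\ge(1-\gamma)^2\ell\ge(1-\gamma)^3(\ell+1)\ge(1-3\gamma)N_x(t).
\]

Next, let $H=\int_{t_0}^\infty\min\{K,N_X(t)\}\,dt$. This is the sum of $(v(e)-t_0)^+$ over the $K$ most valuable elements of $X$, so $0\le H\le\opt_K$. Every other element of $X$ has value at most $\opt_K/K$. Thus $H\ge h_X(t_0)-N_X(t_0)\opt_K/K$, and
\[
\Ex[H]\ge(1-\gamma)h_x(t_0)-\gamma\,\opt_K .
\]
Put $\theta=(1-\gamma)h_x(t_0)-3\gamma\,\opt_K$. We claim that $\Pr[H\ge\theta]\ge2\gamma$. This is clear if $\theta\le0$. Otherwise it follows from
\[
\theta+2\gamma\,\opt_K\le\Ex[H]\le\theta+\Pr[H\ge\theta]\cdot\opt_K .
\]

With probability at least $\gamma$, both \eqref{eq:light} and $H\ge\theta$ hold. Then \eqref{eq:threshold} gives, for every $k\ge K$,
\begin{align*}
v_{\le k}(X)&\ge H+(1-3\gamma)\int_0^{t_0}\min\{k,N_x(t)\}\,dt\\
&\ge(1-3\gamma)\,v_{\le k}(x)-3\gamma\,\opt_K\ \ge\ (\alpha^*-\epsilon)\,\opt_k .
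\end{align*}

It remains to discuss the running time. For matchings and matroid intersection, one can compute each $\opt_k$ and separate over $P(\cI)$ in polynomial time~\cite{Schrijver}. The ellipsoid method therefore solves the linear program that maximizes $\alpha$ subject to $x\in P(\cI)$ and
\[
0\le y^k\le x,\qquad\sum_{e}y^k_e\le k,\qquad\sum_ev(e)y^k_e\ge\alpha\cdot\opt_k\qquad(k\in[n]).
\]
Its optimum is at least $\alpha^*$ by Theorem~\ref{thm:fractional}. We then sample $X$ until the required inequalities hold, which takes at most $1/\gamma$ trials in expectation.
\end{proof}

\section{Randomized Strategies for All Cardinalities}\label{sec:random}
In this section, we prove Theorem~\ref{thm:random}. We concatenate pieces of the sets $X_m^*$, a familiar device in incremental maximization~\cite{BDGH}, and let a network flow choose the pieces. As in~\cite{MSS}, the minimax theorem relates the problem to that of maximizing a sum in which earlier positions have higher priority.

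\subsection{The algorithm}
Let $v_{m,1}\ge v_{m,2}\ge\cdots$ be the values of the elements of $X_m^*$, followed by zeros. A \emph{block} is a triple $(k,\ell,m)$ of integers with $0\le k<\ell\le n$ and $m\in[n]$. It covers the positions $k+1,\dots,\ell$, and assigns the number $u_i=v_{m,i+k}$ to each position $i$ that it covers. A \emph{plan of length $\ell$} is a set of blocks whose positions partition $[\ell]$.

\begin{lemma}\label{lem:plan}
Given a plan of length $n$, one can construct $X\in\cI$ with $v_{\le j}(X)\ge u_1+\dots+u_j$ for all $j\in[n]$.
\end{lemma}
\begin{proof}
Process the blocks from left to right. We maintain an independent set $X$ whose elements occupy distinct processed positions, so that each processed position $i$ with $u_i>0$ holds an element of value at least $u_i$. When we reach the block $(k,\ell,m)$, we have $|X|\le k$. Lemma~\ref{lem:exchange} gives a set $Y'\subseteq X_m^*\setminus X$ that can be added to $X$ and misses at most $2k$ elements of $X_m^*$. Let $1\le r\le\ell-k$. If $u_{k+r}=v_{m,2k+r}$ is positive, then $Y'$ has an $r$th most valuable element, and its value is at least $u_{k+r}$. Add this element to $X$ in position $k+r$.
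\end{proof}

Regard each block $(k,\ell,m)$ as an arc from $k$ to $\ell$. Plans of length $n$ are then the paths from $0$ to $n$ in an acyclic network with $O(n^3)$ arcs. The algorithm has two steps.
\begin{enumerate}
\item Find a unit flow $\varphi$ from $0$ to $n$ such that
\begin{align}\label{eq:flow}
\sum_{(k,\ell,m)}\varphi_{k,\ell,m}\sum_{k<i\le\min\{\ell,j\}}v_{m,i+k}\ \ge\ \tfrac45\,\opt_j\qquad(j\in[n]).
\end{align}
\item Decompose $\varphi$ into paths, and apply Lemma~\ref{lem:plan} to each path.
\end{enumerate}
Both steps take polynomial time, and the resulting distribution is $4/5$-robust. It remains to show that \eqref{eq:flow} is feasible. By the minimax theorem and continuity, this follows from the next proposition.

\begin{proposition}\label{prop:priority}
Let $q_1,\dots,q_n>0$, and put $c_i=q_i+\dots+q_n$. Some plan of length $n$ satisfies $\sum_ic_iu_i\ge\frac45\sum_mq_m\opt_m$.
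\end{proposition}

\subsection{Analysis}
Put $C_\ell=c_1+\dots+c_\ell$. Let $A_\ell$ be the maximum of $\sum_{i\le\ell}c_iu_i$ over plans of length $\ell$, so that $0=A_0\le\dots\le A_n$. Consider the upper concave envelope of the points $(C_\ell,A_\ell)$, and let $a_i$ be its slope on $[C_{i-1},C_i]$. Then $a_1\ge\dots\ge a_n\ge a_{n+1}:=0$, and $A_\ell\le\sum_{i\le\ell}c_ia_i$. Let $J$ be the set of indices $\ell$ for which equality holds. It contains $0$, $n$, and every $j$ with $a_j>a_{j+1}$. Appending the block $(k,\ell,m)$ to an optimal plan of length $k\in J$ shows that
\begin{align}\label{eq:block}
\sum_{k<i\le\ell}c_iv_{m,i+k}\ \le\ A_\ell-A_k\ \le\ \sum_{k<i\le\ell}c_ia_i .
\end{align}

We bound $\opt_m$ by a nonnegative combination of these inequalities. For $\pi\in\mathbb{R}_+^J$ and $t=0,\dots,n$, define
\[
F_t(\pi)=\sum_{k\in J}\pi_k\sum_{k<i\le t-k}c_i .
\]

\begin{lemma}\label{lem:multipliers}
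There are vectors $0=\pi^0\le\pi^1\le\dots\le\pi^n$ in $\mathbb{R}_+^J$ such that $F_m(\pi^m)=m$, and $\pi^m$ differs from $\pi^{m-1}$ at most in the coordinate $\kappa_m=\max\{k\in J\mid2k<m\}$. In particular, $F_t(\pi^m)\ge t$ whenever $t\le m$.
\end{lemma}
\begin{proof}
We use induction on $m$. The coefficient of $\pi_{\kappa_m}$ in $F_m$ is positive, so it suffices to show that $F_m(\pi^{m-1})\le m$. This is clear for $m=1$. For $m\ge2$, the vector $\pi=\pi^{m-1}$ is supported on indices $k$ with $2k<m-1$. Hence
\[
F_m(\pi)-F_{m-1}(\pi)=\sum_k\pi_kc_{m-k}\le\sum_k\pi_kc_{m-1-k}=F_{m-1}(\pi)-F_{m-2}(\pi),
\]
where the sums range over the support. Since $F_{m-1}(\pi)=m-1$ and $F_{m-2}(\pi)\ge m-2$, we get $F_m(\pi)\le m$.
\end{proof}

Let $V_j(m)$ be the part of $F_m(\pi^m)$ that comes from the first $j$ positions:
\[
V_j(m)=\sum_{k\in J}\pi_k^m\sum_{k<i\le\min\{j,\,m-k\}}c_i .
\]

\begin{lemma}\label{lem:layer}
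For every $j\in J\setminus\{0\}$, we have $\sum_mq_mV_j(m)\le\frac54C_j$.
\end{lemma}
\begin{proof}
Put $D_m=V_j(m)-V_j(m-1)$. Since $V_j(0)=0$, we have $\sum_mq_mV_j(m)=\sum_mc_mD_m$. We divide the indices $m\in[n]$ into three ranges. The quantity
\begin{align}\label{eq:beyond}
m-V_j(m)=\sum_{k\in J}\pi^m_k\sum_{\max\{j,k\}<i\le m-k}c_i
\end{align}
is nondecreasing in $m$, so $D_m\le1$. Thus the indices $m\le j$ contribute at most $C_j$.

Suppose that $m>2j$. Only the coordinates $k<j$ contribute to $V_j$. They do not change in step $m$, because $\kappa_m\ge j$, and they satisfy $m-1-k\ge j$. Hence $D_m=0$.

Finally, let $m=j+r$ with $r\in[j]$. Put $\Pi_r=\sum_{k\in J:\,k<r}\pi_k^j$, and note that $\Pi_r\ge\pi_0^1>0$. When we pass from $m-1$ to $m$, the term $i=m-k$ enters \eqref{eq:beyond} for every $k<r$. Since $\pi^m\ge\pi^j$ and $c_{m-k}\ge c_m$, we get $1-D_m\ge c_m\Pi_r$. Therefore
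\[
c_mD_m\le c_m(1-c_m\Pi_r)\le\frac1{4\Pi_r}.
\]
It now suffices to show that $\sum_{r\le j}1/\Pi_r\le C_j$. For every $t\le j$, Lemma~\ref{lem:multipliers} gives $\sum_{r\le t}c_r\Pi_r\ge F_t(\pi^j)\ge t$. So all partial sums of the sequence $(c_r\Pi_r-1)_{r\le j}$ are nonnegative. As $1/\Pi_r$ is positive and nonincreasing, summation by parts yields
\[
C_j-\sum_{r\le j}\frac1{\Pi_r}=\sum_{r\le j}\frac{c_r\Pi_r-1}{\Pi_r}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:priority}]
Recall that $v_{m,m+1}=0$. By Lemma~\ref{lem:multipliers} and by \eqref{eq:block} with $\ell=m-k$,
\begin{align*}
\opt_m=\sum_{t=1}^mt\,(v_{m,t}-v_{m,t+1})
&\le\sum_{t=1}^mF_t(\pi^m)(v_{m,t}-v_{m,t+1})\\
&=\sum_{k\in J}\pi_k^m\sum_{k<i\le m-k}c_iv_{m,i+k}\\
&\le\sum_{k\in J}\pi_k^m\sum_{k<i\le m-k}c_ia_i
=\sum_{j=1}^n(a_j-a_{j+1})V_j(m).
\end{align*}
Only indices $j\in J$ contribute to the last sum. Hence Lemma~\ref{lem:layer} gives
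\[
\sum_mq_m\opt_m\le\frac54\sum_{j=1}^n(a_j-a_{j+1})C_j=\frac54\sum_{i=1}^nc_ia_i=\frac54A_n.\qedhere
\]
\end{proof}
This completes the proof of Theorem~\ref{thm:random}.

\section{The Knapsack Constraint}\label{sec:knapsack}
We again construct a fractional solution and then round it. The first step works for every $\mu$-extendible system.

\begin{lemma}\label{lem:mu}
Let $\cI$ be $\mu$-extendible, and put $\ell=\lceil\log_2\log_2(4\mu)\rceil$ and $L=\ell+\lceil\log_2(2\mu)\rceil$. There is $x\in P(\cI)$ with $v_{\le k}(x)\ge\frac{\ell}{4L}\opt_k$ for all $k$.
\end{lemma}
\begin{proof}
For $i=0,\dots,\lceil\log_2n\rceil+\ell$, let $Y_i=X^*_{2^i}$ and $o_i=v(Y_i)$. Put $o_i=0$ for $i<0$. We build one independent set for each residue class modulo $L$. Start from the empty set, go through the indices $i$ of the class in increasing order, and add the subset $Y_i'\subseteq Y_i$ given by Lemma~\ref{lem:exchange}.

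If $i<L$, then $Y_i'=Y_i$. Otherwise, the current set has at most $2^{i-L+1}$ elements before step $i$, so $|Y_i\setminus Y_i'|\le2\mu\cdot2^{i-L}\le2^{i-\ell}$. In both cases, $v(Y_i')\ge o_i-o_{i-\ell}$.

Let $x=\frac1L\sum_i\chi(Y_i')$. This is the average of the characteristic vectors of the $L$ sets, so $x\in P(\cI)$. Given $k\in[n]$, put $j=\lceil\log_2k\rceil$ and $y=\frac1{4L}\sum_{0\le i<j+\ell}\chi(Y_i')\le x$. Since $2^j\le2k$ and $2^\ell\le2\log_2(4\mu)\le2L$, we have $\sum_ey_e\le2^{j+\ell}/(4L)\le k$. Moreover,
\[
\sum_ev(e)y_e\ge\frac1{4L}\sum_{0\le i<j+\ell}(o_i-o_{i-\ell})=\frac{o_j+\dots+o_{j+\ell-1}}{4L}\ge\frac{\ell}{4L}\,\opt_k.\qedhere
\]
\end{proof}

The second step is the usual separation into large and small items, as in contention resolution for knapsack constraints~\cite{CVZ14}.

\begin{lemma}\label{lem:knapsack}
Let $\cI=\{X\mid\sum_{e\in X}s(e)\le1\}$ with sizes $s(e)\ge0$. For every $x\in P(\cI)$, there is a random $X\in\cI$ with $\Ex[v_{\le k}(X)]\ge v_{\le k}(x)/17$ for all $k$.
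\end{lemma}
\begin{proof}
Call $e$ \emph{large} if $s(e)>1/2$, and \emph{small} otherwise. The large items have total $x$-mass at most $1$. We use two strategies. The first outputs $\{e\}$ with probability $x_e$ for each large $e$, and $\emptyset$ with the remaining probability. The second puts each small item $e$ into a set $S$ independently with probability $x_e/4$. It outputs $S$ if $S\in\cI$, and $\emptyset$ otherwise.

Fix $k$, and let $y$ attain the maximum in \eqref{eq:fractional}. The first strategy earns at least $\sum_{e\text{ large}}v(e)y_e$. To analyze the second, form $S'$ by keeping each $e\in S$ independently with probability $y_e/x_e$. Fix a small $e$ with $y_e>0$, and condition on the event $e\in S'$, which has probability $y_e/4$. By Markov's inequality, $S\setminus\{e\}$ has total size more than $1/2$ with probability at most $1/2$, and $|S'\setminus\{e\}|\ge k$ with probability at most $1/4$. So with probability at least $y_e/16$, we have $e\in S'$, $S\in\cI$, and $|S'|\le k$. The second strategy thus earns at least $\frac1{16}\sum_{e\text{ small}}v(e)y_e$. Playing the two strategies with probabilities $1/17$ and $16/17$ proves the lemma.
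\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
Lemmas~\ref{lem:mu} and~\ref{lem:knapsack} give a strategy with robustness $\ell/(68L)=\Omega(\log\log\mu/\log\mu)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDGH} A.~Bernstein, Y.~Disser, M.~Gro\ss, and S.~Himburg. General bounds for incremental maximization. \emph{Mathematical Programming}, 191:953--979, 2022.
\bibitem{CVZ11} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In \emph{Proceedings of SODA}, pages 1080--1097, 2011.
\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing}, 43:1831--1879, 2014.
\bibitem{FKM} R.~Fujita, Y.~Kobayashi, and K.~Makino. Robust matchings and matroid intersections. \emph{SIAM Journal on Discrete Mathematics}, 27:1234--1256, 2013.
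\bibitem{HR} R.~Hassin and S.~Rubinstein. Robust matchings. \emph{SIAM Journal on Discrete Mathematics}, 15:530--537, 2002.
\bibitem{KM} N.~Kakimura and K.~Makino. Robust independence systems. \emph{SIAM Journal on Discrete Mathematics}, 27:1257--1273, 2013.
\bibitem{KS} Y.~Kawase and H.~Sumita. Randomized strategies for robust combinatorial optimization. arXiv:1805.07809, 2018.
\bibitem{KT} Y.~Kobayashi and K.~Takazawa. Randomized strategies for cardinality robustness in the knapsack problem. \emph{Theoretical Computer Science}, 699:53--62, 2017.
\bibitem{MSS} J.~Matuschke, M.~Skutella, and J.~A. Soto. Robust randomized matchings. \emph{Mathematics of Operations Research}, 43:675--692, 2018. Preliminary version in SODA 2015.
\bibitem{Mestre} J.~Mestre. Greedy in approximation algorithms. In \emph{Proceedings of ESA}, pages 528--539, 2006.
\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
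\end{thebibliography}

\end{document}
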